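# A short proof of the error estimate for slender body theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mori, Ohm and Spirn proved that slender body theory approximates Stokes flow around a closed fiber of radius $\epsilon$ with error $O(\epsilon|\log\epsilon|)$ in energy and $O(\epsilon|\log\epsilon|^{3/2})$ in the fiber velocity. We give a short proof of this theorem and of the accompanying well-posedness theorem, with the same hypotheses, rates and dependence of constants. All residual estimates follow from one elementary bound for homogeneous kernels. The uniform Korn inequality is replaced by an exact identity. The uniform trace and pressure inequalities each follow from one integration by parts, using the Newtonian potential of the centerline.

## 1. Introduction

### 1.1 The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $X\in C^2(\mathbb T;\mathbb R^3)$ satisfy
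$$|X'|=1,\qquad |X''|\le\kappa,\qquad |X(s+\tau)-X(s)|\ge c_\Gamma|\tau|\quad(|\tau|\le\tfrac12),$$
with $c_\Gamma>0$. Put $t=X'$, let $\rho(x)$ be the distance from $x$ to the curve, and set
$$\Omega=\{\rho>\epsilon\},\qquad \Gamma=\{\rho=\epsilon\},\qquad L=|\log\epsilon|.$$
Near the curve we use tubular coordinates $x=X(s)+\rho\, e(s,\theta)$, recalled in Section 2. The area element of $\Gamma$ is $J\,d\theta\,ds$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and
$$(\nabla v)_{ij}=\partial_jv_i,\qquad E(v)=\tfrac12(\nabla v+\nabla v^T),\qquad \sigma(v,q)=2E(v)-qI.$$

Given a force density $f:\mathbb T\to\mathbb R^3$, the *slender body PDE* of [1] asks for a decaying solution of $-\Delta u+\nabla p=0$, $\operatorname{div}u=0$ in $\Omega$ such that
$$u|_\Gamma\text{ is independent of }\theta,\qquad -\int_0^{2\pi}\sigma(u,p)e\,J\,d\theta=f(s).$$
To state the weak form, let
$$V=\{v\in L^6(\Omega;\mathbb R^3):\nabla v\in L^2(\Omega)\},\qquad \mathcal A=\{v\in V: v|_\Gamma\text{ is independent of }\theta\}.$$
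For $v\in\mathcal A$ we regard the trace $\operatorname{Tr}v$ as a function on $\mathbb T$. A *weak solution* is a pair $(u,p)\in\mathcal A\times L^2(\Omega)$ with $\operatorname{div}u=0$ and
$$\int_\Omega\sigma(u,p):\nabla v=\int_{\mathbb T}f\cdot\operatorname{Tr}v\qquad\text{for all }v\in\mathcal A.\tag{1}$$

The *slender body approximation* is built from the Stokeslet and the doublet,
$$\mathcal S(x)=\frac I{|x|}+\frac{xx^T}{|x|^3},\qquad \mathcal D(x)=\frac I{|x|^3}-\frac{3xx^T}{|x|^5}.$$
It is the following solution of the Stokes equations off the curve:
$$U(x)=\frac1{8\pi}\int_{\mathbb T}\Big(\mathcal S+\frac{\epsilon^2}2\mathcal D\Big)(x-X(s'))f(s')\,ds',\qquad P(x)=\frac1{4\pi}\int_{\mathbb T}\frac{(x-X(s'))\cdot f(s')}{|x-X(s')|^3}\,ds'.$$
The Keller–Rubinow approximation of the fiber velocity is, with $t=t(s)$,
$$\begin{aligned}8\pi U_C(s)={}&\big[I-3tt^T-2\log(\pi\epsilon/4)\,(I+tt^T)\big]f(s)\\&+\int_{-1/2}^{1/2}\Big[\mathcal S(X(s)-X(s+\tau))f(s+\tau)-\frac{\pi(I+tt^T)}{|\sin\pi\tau|}f(s)\Big]d\tau.\end{aligned}$$

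**Theorem** (Mori–Ohm–Spirn [1, Theorems 1.2 and 1.3]). *There are $r>0$ and $C$, depending only on $\kappa$ and $c_\Gamma$, such that the following hold for $0<\epsilon<r/4$.*

*(a) For $f\in L^2(\mathbb T)$ there is a unique weak solution, and*
$$\|\nabla u\|+\|p\|\le CL^{1/2}\|f\|_{L^2(\mathbb T)}.$$

*(b) For $f\in C^1(\mathbb T)$,*
$$\|\nabla(U-u)\|+\|P-p\|\le C\epsilon L\,\|f\|_{C^1},\tag{2}$$
$$\|\operatorname{Tr}u-U_C\|_{L^2(\mathbb T)}\le C\epsilon L^{3/2}\|f\|_{C^1}.\tag{3}$$

In [1] the restriction on the radius reads $\epsilon<r_{\max}/4$, where $r_{\max}(\kappa,c_\Gamma)$ is an unspecified tubular radius, and the residual estimates are proved for sufficiently small $\epsilon$. Our $r$ is an admissible choice of $r_{\max}$. See also Remark 2.

### 1.2 Previous work

The approximations $U$ and $U_C$ come from the formal asymptotics of Keller and Rubinow [7] and Johnson [8]. The PDE and the theorem are due to [1].

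The extension to fibers with free ends [2] follows the same scheme of proof, and the treatment of rigid fibers [3] builds on it. For a straight periodic fiber, Mori and Ohm [4] compare the two problems through explicit Bessel function symbols. Ohm later showed that the straight cylinder gives the principal part of the force-to-velocity map of a curved fiber; see the account in [5, §1.3]. Höfer, Prange and Sueur [6] treat rigid filaments with general cross sections, at logarithmic accuracy. I know of no proof of the theorem above that is simpler than the one in [1], so that is the proof I compare with.

### 1.3 What is new

The contribution is the proof. It uses no lemma from the papers above, and it proves every estimate whose uniformity as $\epsilon\to0$ matters.

| Step | In [1] | Here |
|---|---|---|
| Velocity, force and centerline residuals | Five lemmas on singular integrals and ten propositions, with the kernels expanded term by term | One bound for homogeneous kernels (Lemma 1); no derivative of $\mathcal S$ or $\mathcal D$ is computed |
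| Korn inequality | An extension operator with uniform strain bounds, glued from pieces of size $\epsilon$ | An exact identity on $\mathcal A$ (Lemma 3) |
| Trace inequality | Straightening maps, a partition of unity and a uniform Sobolev inequality | One integration by parts (Lemma 4) |
| Pressure inequality | A uniform right inverse of the divergence, through a covering by star-shaped sets | One integration by parts with an explicit multiplier (Lemma 5) |

The argument also gives (b) for $f\in H^1(\mathbb T)$ (Remark 1).

Several ideas are borrowed. The closing energy argument is that of [1, §4]. The straight cylinder solution is classical and appears as a heuristic in [1, §3.3], where integration in $\theta$ is also used to remove a logarithm from the force residual. Lemma 3 uses the familiar null Lagrangian behind Korn's first inequality; the point added here is that it vanishes inside the fiber. Lemma 4 uses the Picone (ground state) argument for Hardy inequalities. Lemma 5 is a Friedrichs–Velte inequality [11], proved by a Rellich identity in the spirit of the work of Horgan and Payne on star-shaped domains [10, 12].

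## 2. Preliminaries

Constants $C$, and those implicit in $O(\cdot)$, depend only on $\kappa$ and $c_\Gamma$. We translate so that $X(0)=0$.

**Coordinates.** Take a parallel orthonormal frame normal to the curve, and rotate it at a constant rate of at most $\pi$ so that it closes up. This gives a periodic $C^1$ normal frame $n_1,n_2$ with $|n_i'|\le\kappa+\pi$. Put
$$e=\cos\theta\,n_1+\sin\theta\,n_2,\qquad r_0=c_\Gamma^2/(2\kappa).$$
Since $c_\Gamma\le1$ and $\kappa\ge2\pi$, we have $|\log\rho|\ge1$ for $\rho\le r_0$.

By taking a nearest point on the curve, we can write any point with $\rho\le r_0$ as $X(s)+y$, with $y\perp t(s)$ and $|y|=\rho$. There is no other representation $X(s+\tau)+y'$ with $y'\perp t(s+\tau)$ and $|y'|\le r_0$. Indeed, for $|\tau|\le\frac12$, Taylor's formula applied to $d=X(s+\tau)-X(s)=y-y'$ gives
$$c_\Gamma^2\tau^2\le|d|^2=d\cdot y-d\cdot y'\le r_0\kappa\tau^2,$$
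which forces $\tau=0$.

Thus $(\rho,\theta,s)$ are $C^1$ coordinates on $\{0<\rho\le r_0\}$. In them $\nabla\rho=e$, the volume element is $J\,d\rho\,d\theta\,ds$, and
$$J=\rho(1-\rho X''\cdot e)\in[\tfrac12\rho,\tfrac32\rho],\qquad |\nabla g|\le C\big(|\partial_\rho g|+\rho^{-1}|\partial_\theta g|+|\partial_sg|\big).\tag{4}$$
The outward normal of $\Omega$ is $-e$.

**Textbook facts.** We use three facts about a fixed exterior Lipschitz domain; see [9, Chapter II and Theorem III.3.6]. They are used only qualitatively, so their constants never enter our estimates.

- **(F1)** $V$ is a Hilbert space with norm $\|\nabla v\|$, and restrictions of $C_c^\infty(\mathbb R^3)$ fields are dense in it. The same holds with $\mathbb R^3$ in place of $\Omega$.
- **(F2)** The trace $V\to H^{1/2}(\Gamma)$ is bounded and has a bounded right inverse.
- **(F3)** Every function in $L^2(\Omega)$ is the divergence of a field in $V$ with zero trace.

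## 3. Comparison with the tangent line

In this section we fix $s$ and write $t=t(s)$.

**Lemma 1.** *Let $K$ be a fixed kernel, smooth on $\mathbb R^3\setminus\{0\}$ and positively homogeneous of degree $-k$, where $k\ge1$ is an integer. Let $\|g\|_{C^1(\mathbb T)}\le1$. Let $x=X(s)+y$, with $y\perp t$ and $0<\rho=|y|\le r_0$. Then for $|\tau|\le\frac12$,*
$$|x-X(s+\tau)|\ge\tfrac13c_\Gamma(\rho+|\tau|),\tag{5}$$
$$\big|K(x-X(s+\tau))g(s+\tau)-K(y-\tau t)g(s)\big|\le C(\rho+|\tau|)^{1-k}.\tag{6}$$
*Consequently,*
$$\Big|\int_{\mathbb T}K(x-X(s'))g(s')\,ds'-\int_{\mathbb R}K(y-\tau t)g(s)\,d\tau\Big|\le\begin{cases}C|\log\rho|,&k=2,\\ C\rho^{2-k},&k\ge3.\end{cases}\tag{7}$$

Here $C$ also depends on $K$, but we use only finitely many explicit kernels.

*Proof.* Put $a=x-X(s+\tau)$, $b=y-\tau t$ and $m=\rho+|\tau|$. We have $|a|\ge\rho$ and $|a|\ge c_\Gamma|\tau|-\rho$. Twice the first inequality plus the second gives (5). Also $|b|\ge m/2$ and $|a-b|\le\kappa\tau^2/2$.

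So $a$ and $b$ lie outside the open ball of radius $c_\Gamma m/3$ about the origin. They can be joined outside it by a path of length at most $\frac\pi2|a-b|$. Hence
$$|K(a)-K(b)|\le C\tau^2m^{-k-1},\qquad |K(b)|\,|g(s+\tau)-g(s)|\le C|\tau|m^{-k},$$
which gives (6). For (7), integrate (6) and note that the tail $|\tau|>\frac12$ contributes $O(1)$. ∎

**The straight fiber.** For $y=\rho e\perp t$, elementary integration gives
$$\int_{-\ell}^{\ell}\mathcal S(y-\tau t)\,d\tau=2\operatorname{arsinh}(\ell/\rho)\,(I+tt^T)+\frac{2\ell}{\sqrt{\ell^2+\rho^2}}(ee^T-tt^T),\tag{8}$$
$$\int_{\mathbb R}\mathcal D(y-\tau t)\,d\tau=\frac2{\rho^2}(I-tt^T-2ee^T),\qquad \int_{\mathbb R}\frac{y-\tau t}{|y-\tau t|^3}\,d\tau=\frac{2e}\rho.\tag{9}$$

In the definitions of $U$ and $P$, replace the curve by the tangent segment $X(s)+\tau t$, $|\tau|\le\ell$, and replace the density by the constant $f_0=f(s)$. Subtract the constant $\frac{\log(2\ell)}{4\pi}(I+tt^T)f_0$ from the velocity, and let $\ell\to\infty$. By (8) and (9), the limit is
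$$8\pi U^0=\Big[-2\log\rho\,(I+tt^T)+2ee^T-2tt^T+\frac{\epsilon^2}{\rho^2}(I-tt^T-2ee^T)\Big]f_0,\qquad P^0=\frac{e\cdot f_0}{2\pi\rho}.$$
Here $\rho$ and $e$ refer to cylindrical coordinates about the tangent line, which agree with the tubular ones on the normal disc at $s$. The limit does not depend on the axial coordinate, because a bounded shift of the segment changes the integrals by $O(1/\ell)$. The pressure kernel and all differentiated kernels are integrable along the line. So $P^0$, and all derivatives of $U^0$ and $P^0$, are given by the corresponding integrals over $\mathbb R$.

On the cylinder $\rho=\epsilon$ the terms in $ee^T$ cancel, and $U^0$ is constant:
$$8\pi U^0=\big[I-3tt^T-2\log\epsilon\,(I+tt^T)\big]f_0.\tag{10}$$
Only the radial derivative survives there. Computing it gives
$$\nabla U^0=-\frac{f_0-(e\cdot f_0)e}{2\pi\epsilon}\,e^T,\qquad\text{and hence}\qquad-\sigma(U^0,P^0)e=\frac{f_0}{2\pi\epsilon}.\tag{11}$$

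We can now estimate all three residuals. Write
$$U_\Gamma(s,\theta)=U(X(s)+\epsilon e(s,\theta)),\qquad F(s)=-\int_0^{2\pi}\sigma(U,P)e\,J\,d\theta\quad(\text{at }\rho=\epsilon).$$

**Proposition 2.** *If $\|f\|_{C^1}\le1$ and $\epsilon\le r_0$, then*
$$|\partial_sU_\Gamma|+\epsilon^{-1}|\partial_\theta U_\Gamma|\le CL,\qquad |F-f|\le C\epsilon,\qquad |U_\Gamma-U_C|\le C\epsilon L.$$

*Proof.* Apply (7) to $\nabla\mathcal S$ and $x/|x|^3$ (with $k=2$), to their gradients ($k=3$), and to $\nabla\mathcal D$ and $\nabla^2\mathcal D$ ($k=4,5$). The last two carry a factor $\epsilon^2$. On the circle $\theta\mapsto X(s)+\epsilon e(s,\theta)$ we obtain
$$|\nabla(U-U^0)|+|P-P^0|\le CL,\qquad |\nabla^2(U-U^0)|+|\nabla(P-P^0)|\le C/\epsilon.\tag{12}$$

*Velocity.* On $\Gamma$, the vectors $\partial_sx$ and $\epsilon^{-1}\partial_\theta x$ are bounded and orthogonal to $e$. By (11), $\nabla U^0$ annihilates them. So (12) gives the first claim.

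*Force.* Let $B(\theta)=\sigma(U-U^0,P-P^0)$ on the circle. The circle has length $2\pi\epsilon$, so (12) gives $|B|\le CL$ and $|B(\theta)-B(0)|\le C$. Using (11), (4) and $\int_0^{2\pi}e\,d\theta=0$, we find
$$F(s)-f(s)=-\epsilon\int_0^{2\pi}\big(B(\theta)-B(0)\big)e\,d\theta+\epsilon^2\int_0^{2\pi}(X''\cdot e)\,Be\,d\theta=O(\epsilon+\epsilon^2L)=O(\epsilon).$$

*Centerline.* Fix $\theta$, and for $0\le\rho\le\epsilon$ put
$$R(\rho)=\int_{-1/2}^{1/2}\big[\mathcal S(X(s)+\rho e-X(s+\tau))f(s+\tau)-\mathcal S(\rho e-\tau t)f(s)\big]d\tau.$$
Use (8) with $\ell=\frac12$ for the Stokeslet, noting that $\operatorname{arsinh}\frac1{2\epsilon}=-\log\epsilon+O(\epsilon^2)$. Use (7) with $k=3$ for the doublet. This gives
$$8\pi U_\Gamma=8\pi U^0|_{\rho=\epsilon}+R(\epsilon)+O(\epsilon).$$
By (6) with $k=1$, the integrand of $R$ is uniformly bounded, so $R$ is continuous at $0$. By (6) with $K=\nabla\mathcal S$, we have $|R'(\rho)|\le C|\log\rho|$. Therefore $R(\epsilon)=R(0)+O(\epsilon L)$. Finally,
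$$\mathcal S(-\tau t)=\frac{I+tt^T}{|\tau|},\qquad \int_{-1/2}^{1/2}\Big(\frac\pi{|\sin\pi\tau|}-\frac1{|\tau|}\Big)d\tau=2\log\frac4\pi.$$
Together with (10), these show that $8\pi U^0|_{\rho=\epsilon}+R(0)$ equals $8\pi U_C(s)$ exactly. ∎

## 4. The Korn, trace and pressure inequalities

### 4.1 Korn's inequality is an identity on $\mathcal A$

**Lemma 3.** *If $\epsilon<r_0$ and $v\in\mathcal A$, then*
$$2\|E(v)\|^2=\|\nabla v\|^2+\|\operatorname{div}v\|^2.$$

*Proof.* Let $Q(A)=\operatorname{tr}(A^2)-(\operatorname{tr}A)^2$. Since $2|E(v)|^2=|\nabla v|^2+(\operatorname{div}v)^2+Q(\nabla v)$, we must show that $\int_\Omega Q(\nabla v)=0$.

Suppose first that $g=\operatorname{Tr}v$ is $C^1$. Extend $v$ into the fiber by $v(x)=g(s(x))$, where $s(x)$ is the parameter of the nearest point of the curve, a $C^1$ function of $x$. The traces match, so the extension lies in $L^6(\mathbb R^3)$ and has gradient in $L^2(\mathbb R^3)$. Every such field satisfies $\int_{\mathbb R^3}Q(\nabla v)=0$, by two integrations by parts and (F1). Inside the fiber, $\nabla v=g'(s)\,(\nabla s)^T$ has rank at most one, so $Q(\nabla v)=0$ there. Hence $\int_\Omega Q(\nabla v)=0$.

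In general, mollify $g$ in $s$ to obtain smooth functions $g_j$. The coordinates $(s,\theta)$ identify $H^{1/2}(\Gamma)$ with $H^{1/2}$ of a flat torus, so $g_j\to g$ in $H^{1/2}(\Gamma)$. Adding to $v$ the lift of $g_j-g$ from (F2) gives fields $v_j\in\mathcal A$ with trace $g_j$ and $v_j\to v$ in $V$. The identity passes to the limit. ∎

### 4.2 The Newtonian potential of the centerline

Let
$$N(x)=\int_{\mathbb T}\frac{ds}{|x-X(s)|},\qquad G(x)=x-\nabla N(x).$$
Off the curve, $N$ is positive and harmonic, and $\operatorname{div}G=3$. Integrating the bounds that follow from (5) gives, for $\rho\le r_0$,
$$N\le C|\log\rho|,\qquad|\nabla N|\le C/\rho,\qquad|\nabla^2N|\le C/\rho^2.\tag{13}$$
The last two bounds also hold for $\rho>r_0$, because $|x-X(s)|\ge\rho$.

By (7) with $K(x)=x/|x|^3$ and $g=1$, and by (9), we have $-\nabla N=2e/\rho+O(|\log\rho|)$ for $\rho\le r_0$. Also $|x|\le1$ there. We may therefore fix $r\in(0,r_0]$, depending only on $\kappa$ and $c_\Gamma$, such that
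$$-e\cdot\nabla N\ge1/\rho\quad\text{and}\quad e\cdot G\ge1/\rho\qquad\text{for }0<\rho\le r.\tag{14}$$
This is the $r$ of the theorem. From now on $\epsilon<r/4$.

**Lemma 4.** *For $v\in\mathcal A$, $\ \|\operatorname{Tr}v\|_{L^2(\mathbb T)}\le CL^{1/2}\|\nabla v\|$.*

*Proof.* The field $Z=-\nabla N/N$ satisfies $\operatorname{div}Z=|Z|^2$. So for $v\in C_c^\infty(\mathbb R^3;\mathbb R^3)$,
$$\int_\Gamma|v|^2\,Z\cdot e=-\int_\Omega\operatorname{div}(|v|^2Z)=-\int_\Omega\big(|v|^2|Z|^2+2v\cdot(\nabla v)Z\big)\le\|\nabla v\|^2.$$
By (F1) and (F2), the inequality between the two ends holds for all $v\in V$. On $\Gamma$ we have $Z\cdot e\ge1/(C\epsilon L)$ by (13) and (14), and $J\ge\epsilon/2$. The claim follows. ∎

**Lemma 5.** *If $(v,q)\in V\times L^2(\Omega)$ satisfies $-\Delta v+\nabla q=0$ and $\operatorname{div}v=0$ in $\Omega$, then $\|q\|\le C\|\nabla v\|$. No boundary condition is required.*

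*Proof.* The solution is smooth in the interior of $\Omega$. Let $\omega=\operatorname{curl}v$ and $W=\nabla v-\nabla v^T$, so that $W\xi=\omega\times\xi$. Taking divergences of matrices row by row, we have $\operatorname{div}W=\nabla q=-\operatorname{curl}\omega$ and $\operatorname{div}\omega=0$. Therefore
$$\operatorname{div}(qW)=q\nabla q+\omega\times\nabla q,\qquad \operatorname{div}\big(\omega\omega^T-\tfrac12|\omega|^2I\big)=(\operatorname{curl}\omega)\times\omega=\omega\times\nabla q.$$
It follows that the tensor
$$T=\tfrac12q^2I-qW+\omega\omega^T-\tfrac12|\omega|^2I\ \in L^1(\Omega)$$
is divergence free. We test it against the continuous field
$$h=\big(\min(\rho,r)^2-\epsilon^2\big)\,G.$$
By (13) and (14), this field has the following properties.

- For $\epsilon<\rho<r$: $\ \operatorname{div}h=3(\rho^2-\epsilon^2)+2\rho\,e\cdot G\ge2$, and $|\nabla h|\le2\rho|G|+\rho^2|\nabla G|\le C$.
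- For $\rho>r$: $\ \operatorname{div}h=3(r^2-\epsilon^2)\ge2r^2$, and $|\nabla h|\le r^2|\nabla G|\le C$.

Since $h=0$ on $\Gamma$, we also have $|h|\le C(\rho-\epsilon)$ throughout $\Omega$.

Choose $\zeta_j\in C_c^\infty(0,\infty)$ with $0\le\zeta_j\le1$, $\zeta_j=1$ on $[1/j,j]$, and $|\zeta_j'(d)|\le C/d$. The fields $h_j=\zeta_j(\rho-\epsilon)\,h$ are Lipschitz with compact support in $\Omega$, so $\int_\Omega T:\nabla h_j=0$. Their gradients are uniformly bounded and converge almost everywhere to $\nabla h$. Dominated convergence gives $\int_\Omega T:\nabla h=0$. Hence
$$r^2\|q\|^2\le\tfrac12\int_\Omega q^2\operatorname{div}h\le C\big(\|q\|\,\|\omega\|+\|\omega\|^2\big),$$
and so $\|q\|\le C\|\omega\|\le C\|\nabla v\|$. ∎

## 5. Proof of the theorem

**Part (a).** By Lemma 3, the form $2\int_\Omega E(u):E(v)$ is the inner product of $V$ on the closed subspace $\{v\in\mathcal A:\operatorname{div}v=0\}$. By Lemma 4 and the Riesz representation theorem, there is a unique $u$ in this subspace satisfying (1) for all divergence-free $v\in\mathcal A$, and
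$$\|\nabla u\|\le CL^{1/2}\|f\|_{L^2(\mathbb T)}.$$

The bounded functional $v\mapsto2\int_\Omega E(u):E(v)-\int_{\mathbb T}f\cdot\operatorname{Tr}v$ on $\mathcal A$ vanishes on the kernel of $\operatorname{div}:\mathcal A\to L^2(\Omega)$. That map is onto by (F3). So the functional equals $\int_\Omega p\operatorname{div}v$ for a unique $p\in L^2(\Omega)$, which is (1). Testing with $C_c^\infty(\Omega)$ fields shows that $(u,p)$ solves the Stokes equations, and Lemma 5 bounds $p$.

**Part (b).** By linearity, assume $\|f\|_{C^1}\le1$. The pair $(U,P)$ is a smooth Stokes solution near $\overline\Omega$. At infinity, $U=O(|x|^{-1})$ and $|\nabla U|+|P|=O(|x|^{-2})$, so $(U,P)\in V\times L^2(\Omega)$. Integration by parts, with (F1) and (F2), gives
$$\int_\Omega\sigma(U,P):\nabla v=-\int_\Gamma\sigma(U,P)e\cdot v\qquad(v\in V).$$
Put $q=P-p$ and subtract (1):
$$\int_\Omega\sigma(U-u,q):\nabla v=\int_{\mathbb T}(F-f)\cdot\operatorname{Tr}v\qquad(v\in\mathcal A).\tag{15}$$

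To remove the $\theta$-dependence of $U$ on $\Gamma$, define
$$w=(2-\rho/\epsilon)\,\big(U_\Gamma(s,\theta)-U_\Gamma(s,0)\big)\quad\text{for }\epsilon\le\rho\le2\epsilon,\qquad w=0\quad\text{for }\rho>2\epsilon.$$
Proposition 2 gives $|U_\Gamma(s,\theta)-U_\Gamma(s,0)|\le C\epsilon L$ and, with (4), $|\nabla w|\le CL$. The support of $w$ has volume $O(\epsilon^2)$, so
$$\|\nabla w\|\le C\epsilon L.$$

The field $v=U-u-w$ lies in $\mathcal A$, with $\operatorname{Tr}v=U_\Gamma(\cdot,0)-\operatorname{Tr}u$ and $\operatorname{div}v=-\operatorname{div}w$. Lemma 5, applied to $(U-u,q)$, gives
$$\|q\|\le C(\|\nabla v\|+\epsilon L).\tag{16}$$
Insert this $v$ in (15). By Lemma 3, Proposition 2, Lemma 4 and (16),
$$\begin{aligned}\|\nabla v\|^2\le2\|E(v)\|^2&=\int_{\mathbb T}(F-f)\cdot\operatorname{Tr}v-2\int_\Omega E(w):E(v)-\int_\Omega q\operatorname{div}w\\&\le C\epsilon L^{1/2}\|\nabla v\|+C\epsilon L\big(\|\nabla v\|+\epsilon L\big).\end{aligned}$$
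Hence $\|\nabla v\|\le C\epsilon L$. With the bound on $\nabla w$ and (16), this proves (2).

Finally, Lemma 4 and Proposition 2 give
$$\|\operatorname{Tr}u-U_C\|_{L^2(\mathbb T)}\le\|\operatorname{Tr}v\|_{L^2(\mathbb T)}+\|U_\Gamma(\cdot,0)-U_C\|_{L^2(\mathbb T)}\le C\epsilon L^{3/2}+C\epsilon L,$$
which proves (3). ∎

## 6. Remarks

**Remark 1 (rougher forces).** Estimates (2) and (3) hold for $f\in H^1(\mathbb T)$, with $\|f\|_{H^1}$ in place of $\|f\|_{C^1}$. Indeed, at a given $s$, Section 3 uses $f$ only through
$$M(s)=\|f\|_{L^\infty}+\sup_{0<|\tau|\le1/2}\frac{|f(s+\tau)-f(s)|}{|\tau|}.$$
So Proposition 2 holds with $CM(s)$ in place of $C$, and $|\nabla w|\le CLM(s)$. Section 5 needs only the $L^2$ norms of these bounds. The Hardy–Littlewood maximal theorem, applied to $f'$, gives $\|M\|_{L^2(\mathbb T)}\le C\|f\|_{H^1}$.

**Remark 2 (larger tubular radii).** The tubular radius was shrunk to $r$ only for Lemmas 4 and 5. Suppose one prefers a larger tubular radius $r_{\max}$. For $r/4\le\epsilon<r_{\max}/4$ the domains do not degenerate: they satisfy interior and exterior ball conditions of radius $r/4$, and $\operatorname{diam}\Gamma\le1$. In that range Lemmas 4 and 5 are the classical trace and pressure inequalities for uniformly Lipschitz exterior domains [9, Chapters II and III], and the rest of the proof is unchanged.
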